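# On the existence and smoothness of solutions to semilinear generalized Tricomi equations with discontinuous data: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $\partial_t^2u-t^m\Delta u=f(t,x,u)$ with data $(0,\varphi)$, where $\varphi$ is discontinuous at a point, along a hyperplane, or along two crossing lines in the plane. Ruan, Witt and Yin proved local existence in all three cases, and smoothness off the characteristic cusp surfaces in the first two. We give a short proof of these results and remove their restriction $m\le9$ in the third case. It uses one contraction, the implicit function theorem and elliptic regularity. Their theorem also asserts that in the third case the solution is in general not $C^2$ off the characteristic surfaces. We show that this assertion is false: the solution is always $C^\infty$ there.

## §1. Introduction

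The subject of this paper is the Cauchy problem
$$
Pu\equiv\partial_t^2u-t^m\Delta u=f(t,x,u),\qquad u(0,x)=0,\quad \partial_tu(0,x)=\varphi(x),\tag{1.1}
$$
for $t\ge0$ and $x\in\mathbb R^n$. Here $m\in\mathbb N$, $n\ge2$, and $f$ is smooth and vanishes for $x$ outside a compact set. Functions are real-valued; for complex values, identify $\mathbb C$ with $\mathbb R^2$. The data are of one of three kinds.

$(A_1)$ $\varphi(x)=g(x,x/|x|)$ with $g\in C_0^\infty(\mathbb R^n\times\mathbb R^n)$.

$(A_2)$ $\varphi=\varphi_1$ for $x_1<0$ and $\varphi=\varphi_2$ for $x_1>0$, with $\varphi_1,\varphi_2\in C_0^\infty(\mathbb R^n)$.

$(A_3)$ $n=2$, and $\varphi=\psi_i$ in the $i$-th quadrant, with $\psi_1,\dots,\psi_4\in C_0^\infty(\mathbb R^2)$.

Put $\ell(t)=\frac{2}{m+2}t^{(m+2)/2}$ and
$$
\Gamma_0=\{t>0,\ |x|=\ell(t)\},\qquad \Gamma_j^\pm=\{t>0,\ x_j=\pm\ell(t)\}.
$$
A *solution* on $[0,T]$ is a function in $L^\infty([0,T]\times\mathbb R^n)\cap C^1([0,T],L^2)$ that satisfies (1.1), with the equation understood in distributions.

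**Theorem 1.1.** *Let $m\in\mathbb N$, and let $\varphi$ satisfy one of $(A_1)$–$(A_3)$. For some $T>0$, problem (1.1) has exactly one solution $u$ on $[0,T]$, and the following hold.*

*(i) Under $(A_1)$,*
$$
u\in C([0,T],H^{\frac n2+\frac2{m+2}-})\cap C((0,T],H^{\frac n2+\frac{m+4}{2(m+2)}-})\cap C^1([0,T],H^{\frac n2-\frac m{2(m+2)}-}),
$$
*and $u$ is $C^\infty$ on $((0,T]\times\mathbb R^n)\setminus\Gamma_0$.*

*(ii) Under $(A_2)$,*
$$
u\in C([0,T],H^{\frac{m+6}{2(m+2)}-})\cap C((0,T],H^{\frac{m+3}{m+2}-})\cap C^1([0,T],H^{\frac1{m+2}-}),\tag{1.2}
$$
*and $u$ is $C^\infty$ on $((0,T]\times\mathbb R^n)\setminus(\Gamma_1^+\cup\Gamma_1^-)$.*

*(iii) Under $(A_3)$, (1.2) holds, and $u$ is $C^\infty$ on $((0,T]\times\mathbb R^2)\setminus(\Gamma_0\cup\Gamma_1^\pm\cup\Gamma_2^\pm)$.*

**Remark 1.1.** Parts (i) and (ii), and for $m\le 9$ the existence, uniqueness and Sobolev regularity in (iii), are due to Ruan, Witt and Yin [10, Theorem 1.1]. Each of their solution classes lies in ours, so our uniqueness statement contains theirs.

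**Remark 1.2.** One clause of [10, Theorem 1.1] is not proved here, because it is false. It says that under $(A_3)$ the solution is in general not $C^2$ off $\Gamma_0\cup\Gamma_1^\pm\cup\Gamma_2^\pm$. Part (iii) excludes this for every $f$, $\varphi$ and $m$. Remark 6.1 gives an independent check on the example used in [10] and locates the error. It also shows that $C^2$ regularity does fail on $\Gamma_0$ itself.

The linear equation was solved in terms of special functions by Taniguchi and Tozaki [13] and by Yagdjian [15]. Beals [3] treated the semilinear equation for $m=1$ and data in $H^s$, $s>n/2$. For the ordinary wave equation, the analogue of (iii) belongs to the theory of interacting progressing waves [4, 5, 7]. The proof in [10] obtains boundedness case by case from explicit formulas. It obtains smoothness from conormal spaces built on nonsmooth vector fields near the cusps. The same method is applied to higher order equations in [11], while [12] studies existence at minimal regularity. Conormality is only an intermediate step in [10], and we neither use nor prove it.

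Our proof rests on three observations.

First, all three kinds of data have almost half a derivative in each variable separately. The propagator gains a positive number of derivatives, so it carries the data into a single Sobolev space of dominating mixed smoothness. This space is an algebra of bounded functions, and one contraction gives existence in every case. Such algebras are known (see [8]), and tangential derivatives already serve a similar purpose under $(A_2)$ in [10].

Second, dilations, rotations and translations preserve the form of (1.1). Whenever they also preserve the form of the data, the implicit function theorem shows that $u$ is smooth along their orbits. This is Angenent's parameter trick [1], and it replaces all commutator estimates.

Third, off the characteristic surfaces in (i) and (ii), $P$ and the generators of these symmetries form an elliptic system. No analysis at the cusps is therefore needed. The generators are among the vector fields of [10], and the use of the radial one goes back to Beals [2].

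Only the new smoothness statement in (iii) needs more. Outside $\Gamma_0$ we reduce it to a wave equation in one space dimension and integrate along characteristics, as Reed did in [9].

Section 2 treats the data and the algebra, and §3 the linear equation. Existence is proved in §4, and regularity along symmetries in §5. The proof of Theorem 1.1 is completed in §6. We write $H^{s-}=\bigcap_{\delta>0}H^{s-\delta}(\mathbb R^n)$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and
$$
\mu=\frac2{m+2},\qquad \gamma=\frac{m}{2(m+2)}=\frac{m\mu}4=\frac{1-\mu}2 .
$$
We always take $T\le1$, and we extend $f$ smoothly to $t<0$.

## §2. Preliminaries

We use two textbook facts.

**(M)** *Moser's estimate* [14, §3.1]. If $F\in C^\infty(\mathbb R^k)$, $F(0)=0$ and $s\ge0$, then $w\mapsto F(w)$ maps bounded sets of $(H^s\cap L^\infty)(\mathbb R^d)^k$ to bounded sets of $H^s(\mathbb R^d)$.

**(E)** *Elliptic regularity* [6, Chapter 6]. If $Q$ is an elliptic differential operator of order $N$ with smooth coefficients, $s\in\mathbb R$, and $Qw\in H^s_{\rm loc}$, then $w\in H^{s+N}_{\rm loc}$.

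Let $X^s(\mathbb R^n)$ be the Hilbert space with norm $\|\langle\xi_1\rangle^s\cdots\langle\xi_n\rangle^s\hat w\|_{L^2}$. Set
$$
X=X^{\frac12+\frac\mu{2n}}(\mathbb R^n),\qquad Y=X^{\frac12-\frac\mu{2n}}(\mathbb R^n),\qquad \mathcal X=C([0,T],X).
$$
By the Cauchy–Schwarz inequality, $X$ embeds in the bounded continuous functions. We also have
$$
\langle\xi\rangle\le\langle\xi_1\rangle\cdots\langle\xi_n\rangle\le\langle\xi\rangle^n,\tag{2.1}
$$
so $X\subset Y\subset H^\gamma$.

**Lemma 2.1.** *Put $\sigma=n/2$ under $(A_1)$, and $\sigma=1/2$ under $(A_2)$ or $(A_3)$. Then $\varphi\in Y\cap H^{\sigma-}$. For supports in a fixed ball, $\|\varphi\|_Y$ is at most a constant times the $C^{n+1}$ norm of the defining functions $g$, $(\varphi_i)$ or $(\psi_i)$.*

**Proof.** Under $(A_1)$, $\hat\varphi$ is bounded and $|\partial^\alpha\varphi|\le C|x|^{-|\alpha|}$ for $|\alpha|\le n+1$. Take $\chi\in C_0^\infty$ equal to $1$ near $0$, and let $|\xi|\ge1$. The piece $\chi(|\xi|x)\varphi$ contributes $O(|\xi|^{-n})$ to $\hat\varphi(\xi)$. After $n+1$ integrations by parts, the remaining piece contributes at most
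$$
C|\xi|^{-n-1}\int_{|x|\ge c/|\xi|}|x|^{-n-1}dx\le C|\xi|^{-n}.
$$
Thus $|\hat\varphi|\le C\langle\xi\rangle^{-n}$.

Under $(A_2)$ or $(A_3)$, $\varphi$ is a finite sum of test functions restricted to orthants. Integrating by parts once in each $x_j$ for which $|\xi_j|\ge1$ gives $|\hat\varphi|\le C\prod_j\langle\xi_j\rangle^{-1}$.

The lemma follows from these two bounds and (2.1). ∎

**Lemma 2.2.** *Let $F\in C^\infty(\mathbb R^k)$ and $F(0)=0$. Then $w\mapsto F(w)$ maps $k$-tuples in $X$ into $X$ and is Lipschitz on bounded sets. It is a $C^\infty$ map from $\mathcal X^k$ to $\mathcal X$.*

**Proof.** Fix $s\in(\frac12,1)$, and put $B_n=X^s(\mathbb R^n)$, $B_0=\mathbb R$. We prove the first assertion for $B_n$, for all $F$ and $k$ at once, by induction on $n$. The case $n=0$ is clear.

Regard $w\in B_n$ as a $B_{n-1}$-valued function of $x_n$. The Plancherel theorem and the Cauchy–Schwarz inequality give
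$$
\|w\|_{B_n}^2\simeq\int\|w(a)\|^2_{B_{n-1}}da+\iint\frac{\|w(a)-w(b)\|^2_{B_{n-1}}}{|a-b|^{1+2s}}\,da\,db,\qquad \sup_a\|w(a)\|_{B_{n-1}}\le C\|w\|_{B_n}.
$$
By the induction hypothesis, every $F$ therefore maps bounded sets of $B_n^k$ to bounded sets of $B_n$. The choice $F(v,w)=vw$ gives $\|vw\|_{B_n}\le C\|v\|_{B_n}\|w\|_{B_n}$. Now write
$$
F(w)-F(v)=\sum_j(w_j-v_j)G_j(v,w)
$$
with $G_j$ smooth. The boundedness just proved, applied to $G_j-G_j(0)$, gives the Lipschitz bound and closes the induction.

In the same way, Taylor's formula
$$
F(w+h)=F(w)+\sum_jh_j\,\partial_jF(w)+\sum_{i,j}h_ih_j\,G_{ij}(w,h)
$$
shows that $F$ is differentiable on $\mathcal X^k$. Its derivative is multiplication by $\nabla F(w)$, which is a constant plus a map of the same kind. Hence $F$ is $C^\infty$. ∎

**Remark 2.1.** Lemma 2.2 and (M) also apply to a smooth function $h(\varepsilon,t,x,w)$ that vanishes for $x$ outside a fixed compact set when $|\varepsilon|<1$. Choose $\chi_0,\chi\in C_0^\infty(\mathbb R^n)$ with $\chi_0=1$ on that set and $\chi=1$ on $\operatorname{supp}\chi_0$. Then
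$$
h(\varepsilon,t,x,w)=\chi_0\,h(\varepsilon\chi,t\chi,x\chi,w),
$$
which is a smooth function of $(\chi_0,\varepsilon\chi,t\chi,x\chi,w)$ vanishing at the origin. Similar cutoffs give (M) in local Sobolev spaces.

## §3. Estimates for the linear equation

In the variable $z=\ell(t)$ we have
$$
t^{-m}P=\partial_z^2+\frac{2\gamma}z\partial_z-\Delta.\tag{3.1}
$$
Define $K(t,\tau,\xi)$ by $\partial_t^2K+t^m|\xi|^2K=0$, with $K=0$ and $\partial_tK=1$ at $t=\tau$. The next bounds are usually read off from special functions [10, 13]. We prove them directly.

**Lemma 3.1.** *For $0\le\tau\le t\le1$,*
$$
|K|\le C\langle\xi\rangle^{-\mu},\qquad t^{m/4}|K|\le C\langle\xi\rangle^{-\mu-\gamma},\qquad|\partial_tK|\le C\langle\xi\rangle^\gamma.\tag{3.2}
$$
*For $h\in L^2$, the function $K(t,\tau,D)h$ is supported within distance $\ell(t)-\ell(\tau)$ of $\operatorname{supp}h$.*

**Proof.** If $y''+t^my=0$, then $v=z^\gamma y$ satisfies $v_{zz}+qv=0$ with $q=1+\gamma(1-\gamma)z^{-2}$. Since $q$ decreases, $v_z^2+qv^2$ is nonincreasing. So $v$ and $v_z$ are bounded for $z\ge1$, and
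$$
|y(t)|\le C(1+t)^{-m/4},\qquad|y'(t)|\le C(1+t)^{m/4}\qquad(t\ge0).
$$
Take two such solutions $y_1,y_2$ with Wronskian $1$, and put $\lambda=|\xi|^\mu$. Then
$$
K=\lambda^{-1}\big(y_1(\lambda\tau)y_2(\lambda t)-y_2(\lambda\tau)y_1(\lambda t)\big).
$$
As $\lambda^{m/4}=|\xi|^\gamma$, this gives (3.2) for $|\xi|\ge1$. For $|\xi|\le1$, both $K$ and $\partial_tK$ are bounded by continuity.

For $z>0$, (3.1) is the wave operator with a positive damping term. The usual energy inequality on backward cones gives the support property for $\tau>0$ and $h\in C_0^\infty$. Approximating $h$ and letting $\tau\to0$ gives the general case. ∎

Define
$$
E(\varphi,F)(t)=K(t,0,D)\varphi+\int_0^tK(t,\tau,D)F(\tau)\,d\tau .
$$

**Proposition 3.2.** *If $\varphi\in H^s$ and $F\in L^\infty([0,T],H^s)$, then*
$$
E(\varphi,F)\in C([0,T],H^{s+\mu})\cap C((0,T],H^{s+\mu+\gamma})\cap C^1([0,T],H^{s-\gamma}).\tag{3.3}
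$$
*It is the only $u\in C^1([0,T],H^{s-\gamma})$ with $Pu=F$ and data $(0,\varphi)$. Moreover, $E$ maps $Y\times\mathcal X$ to $\mathcal X$, and with $C_0$ independent of $T$,*
$$
\|E(\varphi,F)\|_{\mathcal X}\le C_0\big(\|\varphi\|_Y+T\|F\|_{\mathcal X}\big).\tag{3.4}
$$

**Proof.** On bounded sets of frequencies the equation is a linear ordinary differential equation, whose unique solution is given by $E$. The three bounds (3.2) and dominated convergence give (3.3). By (2.1) and (3.2), $|K|\le C\prod_j\langle\xi_j\rangle^{-\mu/n}$. So $K(t,\tau,D)$ is uniformly bounded from $Y$ to $X$, and the last assertion follows in the same way. ∎

## §4. Local existence

By Proposition 3.2 with $s=0$, every solution of (1.1) is a fixed point of
$$
\Phi(w)=E\big(\varphi,f(t,x,w)\big).
$$
Conversely, if $\varphi\in Y$, every fixed point in $\mathcal X$ is a solution, by Proposition 3.2 with $s=\gamma$.

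**Lemma 4.1.** *Let $u,\tilde u$ be solutions with the same $f$, whose data agree on an open set $U$. Then $u(t)=\tilde u(t)$ on $U_t=\{x:\overline B(x,\ell(t))\subset U\}$. In particular, solutions are unique.*

**Proof.** As $u$ and $\tilde u$ are bounded, $|f(t,x,u)-f(t,x,\tilde u)|\le C|u-\tilde u|$. Lemma 3.1 then gives
$$
\|(u-\tilde u)(t)\|_{L^2(U_t)}\le C\int_0^t\|(u-\tilde u)(\tau)\|_{L^2(U_\tau)}\,d\tau .
$$
Apply Gronwall's inequality. ∎

**Theorem 4.2.** *Let $\varphi\in Y\cap H^{\sigma-}$ with $\sigma>0$. For all small $T$, (1.1) has a solution $u\in\mathcal X$, and the derivative of $\Phi:\mathcal X\to\mathcal X$ satisfies $\|\Phi'(u)\|\le\frac12$. Moreover,*
$$
u\in C([0,T],H^{\sigma+\mu-})\cap C((0,T],H^{\sigma+\mu+\gamma-})\cap C^1([0,T],H^{\sigma-\gamma-}).\tag{4.1}
$$

**Proof.** Consider the closed ball of radius $C_0\|\varphi\|_Y+1$ about $0$ in $\mathcal X$. By Lemma 2.2 and (3.4), for small $T$ the map $\Phi$ sends this ball into its interior, with Lipschitz constant at most $\frac12$. This gives $u$ and the bound on $\Phi'(u)$.

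Suppose $u\in L^\infty([0,T],H^s)$ with $0\le s<\sigma$. By (M), $f(t,x,u)$ lies in the same space, so $u$ lies in the space (3.3). This gains $\mu$ derivatives. Starting from $s=0$, we reach any $s<\sigma$ in finitely many steps, and (4.1) follows. ∎

## §5. Regularity along symmetries

Let $u$ and $T$ be as in Theorem 4.2, and put $L=\mu t\partial_t+x\cdot\nabla_x$. We associate with the data a set $\mathcal Z$ of vector fields:

- under $(A_1)$, $L$ and all $x_i\partial_j-x_j\partial_i$;
- under $(A_2)$, $L$ and $\partial_2,\dots,\partial_n$;
- under $(A_3)$, $L$ alone;
- for $\varphi\in C_0^\infty$, all of $\partial_1,\dots,\partial_n$.

**Proposition 5.1.** *For $Z\in\mathcal Z$ and $k\ge0$, the distribution $Z^ku$ is continuous on $(0,T)\times\mathbb R^n$.*

**Proof.** The flow of $Z$ is $\Lambda_\varepsilon(t,x)=(e^{a\varepsilon}t,\kappa_\varepsilon x)$. For $Z=L$ we have $a=\mu$ and $\kappa_\varepsilon x=e^\varepsilon x$. Otherwise $a=0$ and $\kappa_\varepsilon$ is a rotation or a translation. In each case $P(u\circ\Lambda_\varepsilon)=e^{2a\varepsilon}(Pu)\circ\Lambda_\varepsilon$. So $u\circ\Lambda_\varepsilon$ solves (1.1) with $\varphi$ and $f$ replaced by
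$$
\varphi_\varepsilon=e^{a\varepsilon}\varphi\circ\kappa_\varepsilon,\qquad f_\varepsilon(t,x,w)=e^{2a\varepsilon}f(\Lambda_\varepsilon(t,x),w).
$$

By the choice of $\mathcal Z$, $\varphi_\varepsilon$ has the same form as $\varphi$. Its defining functions depend smoothly on $\varepsilon$ and are supported in a fixed ball for $|\varepsilon|<1$. The data depend linearly on the defining functions, so Lemma 2.1 shows that $\varepsilon\mapsto\varphi_\varepsilon\in Y$ is smooth. By Lemma 2.2, Remark 2.1 and (3.4), the map
$$
(\varepsilon,w)\mapsto w-E\big(\varphi_\varepsilon,f_\varepsilon(t,x,w)\big)
$$
is smooth from $(-1,1)\times\mathcal X$ to $\mathcal X$. It vanishes at $(0,u)$, where its $w$-derivative $I-\Phi'(u)$ is invertible.

The implicit function theorem gives a $C^\infty$ curve $\varepsilon\mapsto u_\varepsilon\in\mathcal X$ of zeros with $u_0=u$. By Lemma 4.1, $u_\varepsilon=u\circ\Lambda_\varepsilon$ wherever both are defined. Hence, as distributions on $(0,T)\times\mathbb R^n$,
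$$
Z^ku=\partial_\varepsilon^ku_\varepsilon\big|_{\varepsilon=0}\in\mathcal X .\qquad∎
$$

**Lemma 5.2.** *Let $Z_1,\dots,Z_N$ be smooth real vector fields on an open set $\Omega\subset(0,T)\times\mathbb R^n$, with $Z_j^ku\in L^2_{\rm loc}(\Omega)$ for all $j,k$. Suppose that the principal symbols of $P,Z_1,\dots,Z_N$ have no common zero in $T^*\Omega\setminus0$. Then $u\in C^\infty(\Omega)$.*

**Proof.** Suppose $u\in H^s_{\rm loc}(\Omega)$ with $s\ge0$; this holds for $s=0$. Then $f(t,x,u)\in H^s_{\rm loc}(\Omega)$ by (M). Take an even $k$ with $2k\ge s+2$. The operator $Q=P^k+\sum_jZ_j^{2k}$ is elliptic of order $2k$, since its principal symbol is a sum of even powers without a common zero. Also
$$
Qu=P^{k-1}\big(f(t,x,u)\big)+\sum_jZ_j^{2k}u\in H^{s+2-2k}_{\rm loc}(\Omega).
$$
By (E), $u\in H^{s+2}_{\rm loc}(\Omega)$. Iterating proves the lemma. ∎

## §6. Proof of Theorem 1.1

**Theorem 6.1.** *In $(0,T)\times\mathbb R^n$, the solution of Theorem 4.2 is smooth*

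- *off $\Gamma_0$ under $(A_1)$;*
- *off $\Gamma_1^+\cup\Gamma_1^-$ under $(A_2)$;*
- *in $\{|x|<\ell(t)\}$ under $(A_3)$;*
- *everywhere if $\varphi\in C_0^\infty$.*

**Proof.** By Proposition 5.1 and Lemma 5.2, it suffices to locate the common zeros $(\eta,\xi)\ne0$ of the symbols of $P$ and $\mathcal Z$. At such a zero $|\eta|=t^{m/2}|\xi|$, so $\xi\ne0$. This settles the last case.

In the other cases we also have $\mu t\eta+x\cdot\xi=0$, and therefore
$$
|x\cdot\xi|=\ell(t)|\xi| .
$$
Under $(A_3)$ this forces $|x|\ge\ell(t)$. Under $(A_1)$, $x$ is parallel to $\xi$, so $|x|=\ell(t)$. Under $(A_2)$, $\xi_2=\dots=\xi_n=0$, so $|x_1|=\ell(t)$. ∎

The next result is needed only for the corrected last clause of (iii).

**Theorem 6.2.** *Under $(A_3)$ and for small $T$, $u$ is smooth in $\{0<t<T,\ |x|>\ell(t)\}\setminus(\Gamma_1^\pm\cup\Gamma_2^\pm)$.*

**Proof.** *Step 1.* Take $T$ so small that Theorem 4.2 applies also to the four data $\psi_i$. The resulting solutions are smooth by Theorem 6.1. Lemma 4.1, with $U$ a quadrant, shows that
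$$
u\text{ is smooth where }|x_1|>\ell(t)\text{ and }|x_2|>\ell(t).\tag{6.1}
$$

*Step 2.* Outside the cone, introduce coordinates by
$$
z=\ell(t)=e^\rho\tan\omega,\qquad x=r(\cos\theta,\sin\theta),\qquad r=e^\rho\sec\omega .
$$
They range over $\mathcal D=\{0<\omega<\frac\pi2,\ e^\rho\tan\omega<\ell(T),\ \theta\in\mathbb R\}$. We have
$$
r\partial_z=\sec\omega\,(\partial_\omega-\tan\omega\,\partial_\rho),\qquad r\partial_r=\sec^2\omega\,\partial_\rho-\tan\omega\,\partial_\omega .
$$
Hence $L=z\partial_z+r\partial_r=\partial_\rho$, and (3.1) becomes
$$
r^2t^{-m}P=\partial_\omega^2-\partial_\theta^2+\frac{2\gamma}{\sin\omega\cos\omega}\,\partial_\omega-\sec^2\omega\,\big(\partial_\rho^2+(1+2\gamma)\partial_\rho\big).
$$
The substitution $w=(\tan\omega)^\gamma u$ removes the term in $\partial_\omega$. With $\alpha=\theta+\omega$ and $\beta=\theta-\omega$, the equation takes the form
$$
\partial_\alpha\partial_\beta w=G(\rho,\alpha,\beta,w,\partial_\rho w,\partial_\rho^2w),\tag{6.2}
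$$
with $G$ smooth. By Proposition 5.1, every $\partial_\rho^kw$ is continuous on $\mathcal D$. Furthermore,
$$
x_1^2-\ell(t)^2=r^2\cos\alpha\cos\beta,\qquad x_2^2-\ell(t)^2=r^2\sin\alpha\sin\beta .\tag{6.3}
$$
So a point lies off $\Gamma_1^\pm\cup\Gamma_2^\pm$ exactly when $\alpha,\beta\notin\frac\pi2\mathbb Z$.

*Step 3.* Let $J$ be a component of $\mathbb R\setminus\frac\pi2\mathbb Z$, and put $\mathcal D_J=\mathcal D\cap\{\alpha\in J\}$. By (6.1) and (6.3), $w$ is smooth on $\mathcal D_J\cap\{\beta\in J\}$. Every point of $\mathcal D_J$ is joined to this set by a segment in $\mathcal D_J$ on which only $\beta$ varies. Indeed, increasing $\beta$ towards $\alpha$ decreases $\omega$.

We claim that all $\partial_\alpha^j\partial_\rho^kw$ are continuous on $\mathcal D_J$. This is known for $j=0$. Assume it up to order $j$ and for all $k$, and put $v=\partial_\alpha^{j+1}\partial_\rho^kw$. Applying $\partial_\alpha^j\partial_\rho^k$ to (6.2) shows, by the chain rule, that $\partial_\beta v$ is continuous on $\mathcal D_J$. In a thin box around one of the segments, $v$ is thus a continuous function plus a distribution independent of $\beta$. That distribution is continuous too, because $v$ is smooth near one end of the segment. This proves the claim.

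Symmetrically, all $\partial_\beta^jw$ are continuous where $\beta\notin\frac\pi2\mathbb Z$. So near a point off $\Gamma_1^\pm\cup\Gamma_2^\pm$, all of $\partial_\rho^ku$, $\partial_\alpha^ku$ and $\partial_\beta^ku$ are continuous. These three vector fields span the tangent space, and Lemma 5.2 applies. ∎

**Proof of Theorem 1.1.** Uniqueness is Lemma 4.1. Existence follows from Lemma 2.1 and Theorem 4.2. For $\sigma=n/2$, (4.1) is the space in (i), and for $\sigma=1/2$ it is (1.2). Theorems 6.1 and 6.2 give the smoothness statements for $0<t<T$. Decreasing $T$ includes the endpoint. ∎

**Remark 6.1.** The contrary claim in [10] rests on the example $n=2$, $f=0$, with $\varphi$ constant on each quadrant. It is argued there that a second derivative of $u$ is infinite at points inside the cone. This example can be solved explicitly.

Put $\nu=\frac1{m+2}$ and $\zeta=\ell(t)|\xi|$. Then $K(t,0,\xi)=t\,\Gamma(1+\nu)(2/\zeta)^\nu J_\nu(\zeta)$, and the classical formula for the Fourier transform of $(1-|y|^2)_+^{\nu-1}$ gives
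$$
u(t,x)=\frac{\nu t}\pi\int_{|y|<1}(1-|y|^2)^{\nu-1}\varphi(x-\ell(t)y)\,dy .
$$
By linearity and reflection, it suffices to take for $\varphi$ the indicator of the first quadrant; a distant cutoff changes nothing near the origin. Then $u=\frac{\nu t}\pi W(x/\ell(t))$, where for $|p|<1$
$$
\partial_1W(p)=(1-p_1^2)^{\nu-\frac12}\int_{-1}^{p_2/\sqrt{1-p_1^2}}(1-q^2)^{\nu-1}dq,
$$
and symmetrically for $\partial_2W$. So $u$ is smooth throughout the interior of the cone. On the other hand, $\partial_1\partial_2W=(1-|p|^2)^{\nu-1}$ there, so $u$ is not $C^2$ on $\Gamma_0$.

The divergent integral (6.29) of [10] arises from differentiating under the integral sign when the integrand has an inverse square root singularity at a moving endpoint. That step is not valid. For instance, $\int_b^1(q-b)^{-1/2}dq$ is smooth for $b<1$, although the $b$-derivative of its integrand is not integrable.

## References

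[1] S. Angenent, Nonlinear analytic semiflows, *Proc. Roy. Soc. Edinburgh Sect. A* 115 (1990), 91–107.

[2] M. Beals, Nonlinear wave equations with data singular at one point, *Contemp. Math.* 27 (1984), 83–95.

[3] M. Beals, Singularities due to cusp interactions in nonlinear waves, in *Nonlinear Hyperbolic Equations and Field Theory*, Pitman Res. Notes Math. Ser. 253, Longman, 1992, 36–51.

[4] J.-M. Bony, Second microlocalization and propagation of singularities for semilinear hyperbolic equations, in *Hyperbolic Equations and Related Topics*, Academic Press, 1986, 11–49.

[5] S. Chen, Multidimensional Riemann problem for semilinear wave equations, *Comm. Partial Differential Equations* 17 (1992), 715–736.

[6] G. B. Folland, *Introduction to Partial Differential Equations*, 2nd ed., Princeton University Press, 1995.

[7] R. Melrose, N. Ritter, Interaction of nonlinear progressing waves for semilinear wave equations, *Ann. of Math.* 121 (1985), 187–213.

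[8] V. K. Nguyen, W. Sickel, Pointwise multipliers for Sobolev and Besov spaces of dominating mixed smoothness, arXiv:1608.03414.

[9] M. Reed, Propagation of singularities for non-linear wave equations in one dimension, *Comm. Partial Differential Equations* 3 (1978), 153–199.

[10] Z. Ruan, I. Witt, H. Yin, On the existence and cusp singularity of solutions to semilinear generalized Tricomi equations with discontinuous initial data, *Commun. Contemp. Math.* 17 (2015). Statements and formula numbers are cited from arXiv:1211.0334.

[11] Z. Ruan, I. Witt, H. Yin, The existence and singularity structures of low regularity solutions to higher order degenerate hyperbolic equations, *J. Differential Equations* 256 (2014), 407–460.

[12] Z. Ruan, I. Witt, H. Yin, Minimal regularity solutions of semilinear generalized Tricomi equations, *Pacific J. Math.* 296 (2018), 181–226.

[13] K. Taniguchi, Y. Tozaki, A hyperbolic equation with double characteristics which has a solution with branching singularities, *Math. Japon.* 25 (1980), 279–300.

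[14] M. E. Taylor, *Pseudodifferential Operators and Nonlinear PDE*, Birkhäuser, 1991.

[15] K. Yagdjian, A note on the fundamental solution for the Tricomi-type equation in the hyperbolic domain, *J. Differential Equations* 206 (2004), 227–252.
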